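\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\title{A Short Proof of the Lower Bound for\\
Existential Pebble Games and $k$-Consistency Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz proved unconditionally that, for $k\geq 15$, the winner of the
existential $k$-pebble game on structures of total size $n$ cannot be found in
time $O(n^{(k-2)/12-\eps})$. The same bound follows for deciding whether strong
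$k$-consistency can be established for a constraint satisfaction instance.

We give a short proof of this theorem, which also raises the exponent to
$(k-1)/4-\eps$ and covers all $k\geq 6$. The proof is one gadget-free reduction
from Turing machines. The only result it takes from the literature is the time
hierarchy theorem.
\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem can be viewed as a pair of
finite relational structures $\bA$ and $\bB$, whose solutions are the
homomorphisms from $\bA$ to $\bB$ \cite{FV98}. The $k$-consistency test is a
polynomial-time relaxation of this problem that inspects only $k$ elements of
$\bA$ at a time. Kolaitis and Vardi \cite{KV95,KV00} described its outcome by a
logic and by a game. They showed that the following conditions coincide.
\begin{itemize}
\item One can establish strong $k$-consistency for $\bA$ and $\bB$.
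\item $\bB$ satisfies all existential-positive $k$-variable sentences that
  $\bA$ satisfies.
\item The existential $k$-pebble game on $\bA$ and $\bB$ is won by Duplicator.
\end{itemize}
Berkholz \cite[Theorem~1]{Ber13} proved that for fixed $k\geq 15$ and $\eps>0$
these conditions cannot be tested in time
$O((\|\bA\|+\|\bB\|)^{\frac{k-2}{12}-\eps})$ on a deterministic multi-tape
Turing machine, where $\|\cdot\|$ denotes encoding length. Our aim is a simpler
proof of his theorem. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
Fix $k\geq 6$ and $\eps>0$. No deterministic multi-tape Turing machine decides
in time $O((\|\bA\|+\|\bB\|)^{\frac{k-1}{4}-\eps})$ who wins the existential
$k$-pebble game on given finite relational structures $\bA$ and $\bB$. This
remains true if both structures are directed graphs.
\end{theorem}

To prove such a bound one simulates a computation that is much longer than the
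structures are large, so the same elements have to be used over and over. The
difficulty is that Spoiler may leave a pebble behind, come back later, and
confront Duplicator with her outdated answer. In \cite{Ber13} this is prevented
by gadgets that he can pass only by using all his pebbles. We let him leave
pebbles wherever he likes, and instead \emph{let Duplicator choose where the
simulation continues}. The structure $\bA$ is a small memory, and each answer of
Duplicator contains pointers to the registers that justify it. When she needs
new pointers, she picks registers that are not in use.

\subsection{Related Work}

Kolaitis and Panttaja \cite{KP03} showed that finding the winner is
EXPTIME-complete if $k$ belongs to the input. Their reduction starts from a
pebble game of Kasai, Adachi and Iwata \cite{KAI79}. Berkholz \cite{Ber13} gave
a reduction from that game which adds only one pebble, and then applied the
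lower bound of \cite{AIK84}. His construction consists of two kinds of rule
gadgets, a one-way switch, an initialization gadget and a choice gadget.
Duplicator's strategy is assembled from several families of ``critical''
strategies on these parts. He obtained an analogous result for resolution width
from the same game \cite{Ber12}. Our proof uses neither the intermediate game
nor its lower bound. One definition with six conditions replaces the gadgets,
and one invariant replaces the critical strategies. We do keep Spoiler's way of
moving a tuple coordinate by coordinate with one spare pebble.

The other ingredients also have precedents. Checking a computation table
backwards, one entry at a time, is how Chandra, Kozen and Stockmeyer
\cite{CKS81} simulate time by alternating space. Two recent preprints of OpenAI
\cite{OAI26a,OAI26b} prove time lower bounds and EXPTIME-completeness for the
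bijective pebble game. They describe a computation table by rules that act on
each digit of an address separately, with carry cases and a circular tape in
\cite{OAI26b}. Sections~\ref{sec:table} and~\ref{sec:digits} give an encoding of
the same kind, for which we claim no novelty. Duplicator's strategy in those
papers is different: it rests on linear algebra over $\mathbb F_2$ and on the
exact number of pebbles.

Our strategy for Duplicator comes from proof complexity, where an adversary
pretends that a small structure is a much larger one by matching elements on
demand; see Riis \cite{Rii01}. The closest instance we know is the width lower
bound of Atserias and M\"uller \cite[Section~4]{AM20}. Their adversary passes
off a short list of lines as an exponentially long resolution refutation, and
assigns unused lines to premises when they are needed. Our contribution is the
observation that this adversary, applied to a computation table with digit-wise
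addresses, is enough to prove Theorem~\ref{thm:main}.

\subsection{Consequences in Finite Model Theory}

The two strengthenings noted in \cite[Section~1.2]{Ber13} carry over. One is the
restriction to directed graphs. In our reduction $\bA$ is even a fixed strict
linear order, with $(5k+1)(k-1)$ elements. The other concerns the existential
$k$-variable fragment, in which atoms may be negated. Its game requires
Duplicator to maintain a partial isomorphism. Between our graphs every partial
homomorphism is a partial isomorphism (Section~\ref{sec:colors}), so the lower
bound holds for that game too.

\subsection{Consequences for \texorpdfstring{$k$}{k}-Consistency Tests}
\label{sec:gap}

By the equivalence above, Theorem~\ref{thm:main} applies to every algorithm that
decides whether strong $k$-consistency can be established. Since Duplicator's
strategy does not depend on a tight count of pebbles, we get more at no extra
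cost. Fix any $K\geq k$. The same lower bound holds for an algorithm that only
has to accept when strong $K$-consistency can be established, and to reject when
strong $k$-consistency cannot.

\section{The Pebble Game and Proof of Theorem~\ref{thm:main}}

We write $[m]=\{1,\dots,m\}$, and $\tO(\cdot)$ hides factors polynomial in
$\log n$. A \emph{partial homomorphism} from $\bA$ to $\bB$ is a partial map
that is a homomorphism on the substructure induced by its domain. In the
existential $k$-pebble game, Spoiler places and moves up to $k$ pebbles on
$\bA$, and Duplicator responds with matching pebbles on $\bB$. She wins if the
pebbled pairs form a partial homomorphism forever. We work with the usual
formalization.

\begin{definition}[\cite{KV95,KV00}]\label{def:win}
A \emph{winning strategy} for Duplicator in the existential $k$-pebble game on
$\bA$ and $\bB$ is a nonempty set $\cH$ of partial homomorphisms from $\bA$ to
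$\bB$ with two properties.
\begin{description}
\item[closure] Every restriction of a member of $\cH$ is in $\cH$.
\item[extension] If $g\in\cH$, $|\dom(g)|<k$ and $z$ is an element of $\bA$,
  then $g$ has an extension in $\cH$ with domain $\dom(g)\cup\{z\}$.
\end{description}
Duplicator \emph{wins} if such a set exists. Otherwise Spoiler wins.
\end{definition}

We need the following case of the time hierarchy theorem. From now on, all
machines are deterministic multi-tape Turing machines.

\begin{theorem}[\cite{HS65,HS66}]\label{thm:hierarchy}
For every integer $d$ and every real $\gamma$ with $1\leq\gamma<d$, some
language is decidable in time $O(n^d)$ but not in time $O(n^\gamma)$.
\end{theorem}

The next lemma summarizes the reduction. It is proved in
Section~\ref{sec:reduction}.

\begin{lemma}[Main Lemma]\label{lem:main}
Fix integers $K>d\geq 1$ and a machine $M$ with running time $O(n^d)$. From an
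input $x$ of length $n\geq 1$ one can compute, in time $\tO(n^4)$, directed
graphs $G_S$ and $G_D$ with the following properties.
\begin{itemize}
\item If $M$ rejects $x$, then Spoiler wins the existential $(d+1)$-pebble game
  on $G_S$ and $G_D$.
\item If $M$ accepts $x$, then Duplicator wins the existential $K$-pebble game
  on $G_S$ and $G_D$.
\item $G_S$ is the strict linear order on $(5K+1)d$ elements, and $G_D$ is
  acyclic.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is such a machine. Decreasing $\eps$ if necessary, we may
assume $\eps\leq 1/8$. Put $d=k-1\geq 5$ and $K=k$. Any language decidable in
time $O(n^d)$ can now be decided by computing $G_S$ and $G_D$, which have size
$\tO(n^4)$, and running the supposed machine on them. This takes time
\[
  \tO\bigl(n^4+n^{4(d/4-\eps)}\bigr)=O(n^{d-2\eps}),
\]
contrary to Theorem~\ref{thm:hierarchy}.
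\end{proof}

The same argument with an arbitrary $K\geq k$ proves the statement in
Section~\ref{sec:gap}.

\section{The Reduction}\label{sec:reduction}

Fix $K$, $d$, $M$ and $x$ as in Lemma~\ref{lem:main}. Constants may depend on
$K$, $d$ and $M$, but not on $x$. We write the run of $M$ as a table in which
each entry is determined by four entries of the previous row. In the game,
Duplicator claims that the last row is accepting, and Spoiler follows her
justifications back to the first row. We build colored undirected graphs first,
with colors as unary relations, and remove the colors at the end.

\subsection{The Computation Table}\label{sec:table}

We may assume that the tapes of $M$ are two-way infinite, all heads start at
position $0$, the input occupies positions $0,\dots,n-1$ of the first tape, and
a halting configuration repeats forever. Choose an integer constant $C\geq 1$
such that $M$ halts within $Cn^d$ steps, and put
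\[
  q=3Cn,\qquad N=q^d .
\]
The input and the heads stay within the positions $-Cn^d,\dots,Cn^d$, and these
are distinct modulo $N$. We can therefore regard each tape as a cycle of length
$N$ without changing the run.

A \emph{cell} is a pair $v=(t,j)\in\{0,\dots,N-1\}^2$, and $t$ is its
\emph{time}. The \emph{entry} $T(v)$ describes the configuration after $t$
steps. It consists of the state, the symbol $j$ places to the right of the head
on each tape, and a bit that tells whether $j=0$. Entries come from a finite set
$\Gamma$ that depends only on $M$. An element of $\Gamma$ is \emph{accepting} if
its state is. Thus $M$ accepts $x$ if and only if the entry of $v^*=(N-1,0)$ is
accepting.

The four \emph{predecessors} of $v=(t,j)$, with both coordinates taken modulo
$N$, are
\[
 \pi_1(v)=(t-1,j-1),\quad \pi_2(v)=(t-1,j),\quad
 \pi_3(v)=(t-1,j+1),\quad \pi_4(v)=(t-1,0).
\]
All of them differ from $v$. There is a function
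$\delta\colon\Gamma^4\to\Gamma$, depending only on $M$, such that
\begin{equation}\label{eq:rule}
  T(v)=\delta\bigl(T(\pi_1(v)),\dots,T(\pi_4(v))\bigr)
  \qquad\text{whenever } t\geq 1 .
\end{equation}
Indeed, $T(t-1,0)$ determines the transition, that is, the new state, the
written symbols and the head moves. If a head moves by $s\in\{-1,0,1\}$, then
the tape square now at offset $j$ was at offset $j+s$ before. Its old symbol is
recorded in $T(t-1,j+s)$, and the bit of that entry tells whether it has just
been overwritten. The bit of $T(t,j)$ is that of $T(t-1,j)$.

\subsection{Digits and Patterns}\label{sec:digits}

Write the coordinates of a cell $v=(t,j)$ in base $q$, as
$t=\sum_{i=1}^d t_iq^{i-1}$ and $j=\sum_{i=1}^d j_iq^{i-1}$. The $i$th
\emph{digit pair} of $v$ is $v_i=(t_i,j_i)$. The \emph{type} $\tau(a)$ of a
digit pair $a\in\{0,\dots,q-1\}^2$ records, for each of its two digits, whether
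it is $0$, $q-1$, or neither. A \emph{pattern} is a sequence $P=(P_1,\dots,P_d)$
of types, and the pattern of $v$ is
\[
  P(v)=(\tau(v_1),\dots,\tau(v_d)).
\]
There are only $9^d$ patterns. A pattern is \emph{initial} if it says that all
time digits are $0$. So $P(v)$ is initial exactly if $v$ has time $0$.

\begin{lemma}\label{lem:digits}
There are functions $f_{e,i}$ for $e\in[4]$, $i\in[d]$, and a function $f_0$,
such that for every cell $v$
\begin{enumerate}
\item[(i)] $\pi_e(v)_i=f_{e,i}(P(v),v_i)$, and
\item[(ii)] $T(v)=f_0(P(v),v_1)$ if $P(v)$ is initial.
\end{enumerate}
Given $q$ and $x$, one can evaluate $f_{e,i}$ in time $\tO(1)$ and $f_0$ in time
$\tO(n)$.
\end{lemma}

\begin{proof}
Subtracting $1$ modulo $N$ decreases the $i$th digit by $1$ modulo $q$ if all
lower digits are $0$, and otherwise leaves it unchanged. Adding $1$ increases it
by $1$ modulo $q$ if all lower digits are $q-1$, and otherwise leaves it
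unchanged. The pattern tells which case applies, which gives (i).

For (ii), let $v=(0,j)$. The pattern tells whether $j_2=\dots=j_d=0$. If so,
then $j=j_1$, and $T(v)$ can be read off from $j_1$ and $x$. If not, then
$j\geq q>n$, and $T(v)$ consists of the start state, blanks, and the bit for
$j\neq 0$.
\end{proof}

\subsection{The Graphs}\label{sec:graphs}

Let $m=5K+1$. The elements of $[m]$ are called \emph{registers}, and
$(r,1),\dots,(r,d)$ are the \emph{slots} of register $r$. Spoiler's graph $G_S$
is the complete graph on the set $[m]\times[d]$ of all slots, with a separate
color for each slot.

A register is meant to store a cell, one digit pair per slot. Every slot also
carries a copy of the register's \emph{header}, which is a tuple
\[
  h=(P;\ \sigma;\ \sigma_1,\dots,\sigma_4;\ r_1,\dots,r_4)
\]
of a pattern, five elements of $\Gamma$ and four registers. It should be read as
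follows: ``The cell stored here has pattern $P$ and entry $\sigma$. Its $e$th
predecessor has entry $\sigma_e$ and is stored in register $r_e$.'' We call
$\sigma$ the \emph{claimed entry}. The number of headers is a constant.

The vertices of Duplicator's graph $G_D$ are the tuples $(r,i,h,a)$ of a slot
$(r,i)$, a header $h$ as above and a digit pair $a$ such that
\begin{enumerate}
\item[(V1)] $\tau(a)=P_i$;
\item[(V2)] $r\notin\{r_1,\dots,r_4\}$;
\item[(V3)] $\sigma=\delta(\sigma_1,\dots,\sigma_4)$ if $P$ is not initial, and
  $\sigma=f_0(P,a)$ if $P$ is initial and $i=1$;
\item[(V4)] if $r=1$, then $a=v^*_i$ and $\sigma$ is accepting.
\end{enumerate}
This vertex has the color of the slot $(r,i)$. Two vertices $(r,i,h,a)$ and
$(r',i',h',a')$ of different colors are adjacent if and only if the following
conditions hold, both as written and with the two vertices exchanged:
\begin{enumerate}
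\item[(E1)] if $r'=r$, then $h'=h$;
\item[(E2)] for each $e\in[4]$, if $(r',i')=(r_e,i)$, then $a'=f_{e,i}(P,a)$ and
  the claimed entry of $h'$ is $\sigma_e$.
\end{enumerate}
Here $P$, $\sigma_e$ and $r_e$ are taken from $h$.

There are $O(q^2)=O(n^2)$ candidate vertices, and each is tested in time
$\tO(n)$. We then write the numbered list of vertices on two tapes and test each
pair for adjacency in time $\tO(1)$. Hence the graphs can be computed in time
$\tO(n^4)$.

\subsection{Proof of the Main Lemma}

We prove the first two assertions of Lemma~\ref{lem:main} for the colored
graphs.

\paragraph{Spoiler wins if $M$ rejects.}
Let $\cH$ be a winning strategy for Duplicator with $d+1$ pebbles. We show that
$M$ accepts $x$.

Consider a map $g\in\cH$ whose domain consists of the $d$ slots of one register
$r$. By (E1), its values share one header $h$, so $g(r,i)=(r,i,h,v_i)$ for a
unique cell $v$ and all $i\in[d]$. By (V1), the pattern in $h$ is $P(v)$. We say
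that $g$ \emph{displays} $(v,\sigma)$, where $\sigma$ is the claimed entry of
$h$.

\begin{claim}\label{cl:true}
If a member of $\cH$ displays $(v,\sigma)$, then $\sigma=T(v)$.
\end{claim}

\begin{proof}
Let $g$, $r$ and $h$ be as above. We use induction on the time $t$ of $v$. If
$t=0$, then (V3) for the vertex $g(r,1)$ gives $\sigma=f_0(P(v),v_1)=T(v)$.

Let $t\geq 1$ and $e\in[4]$. By (V2) we have $r_e\neq r$. Starting from $g$, do
the following for $i=1,\dots,d$: extend the current map within $\cH$ to the slot
$(r_e,i)$, and then remove $(r,i)$ from its domain. This is possible because the
domain has $d$ elements before each extension. At the $i$th extension, $(r,i)$
is still mapped to $(r,i,h,v_i)$. So by (E2) the image of $(r_e,i)$ has claimed
entry $\sigma_e$ and digit pair $f_{e,i}(P(v),v_i)=\pi_e(v)_i$. The final map
therefore displays $(\pi_e(v),\sigma_e)$, and $\sigma_e=T(\pi_e(v))$ by
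induction. As this holds for each $e$, (V3) and \eqref{eq:rule} give
$\sigma=\delta(\sigma_1,\dots,\sigma_4)=T(v)$.
\end{proof}

Extend the empty map within $\cH$ to the slots of register $1$. By (V4), the
result displays $(v^*,\sigma)$ for an accepting $\sigma$. By
Claim~\ref{cl:true}, $T(v^*)$ is accepting, so $M$ accepts $x$.

\paragraph{Duplicator wins if $M$ accepts.}
Suppose that $T(v^*)$ is accepting. A \emph{memory} $\mu$ assigns to every
register $r$ a cell $c(r)$ and four \emph{pointers}
$p_1(r),\dots,p_4(r)\in[m]$, subject only to $c(1)=v^*$. Register $r$ is
\emph{linked} in $\mu$ if
\[
  c(p_e(r))=\pi_e(c(r))\qquad\text{for all } e\in[4].
\]
Duplicator answers from a memory and always tells the truth about the table. For
a slot $(r,i)$ and $v=c(r)$, her answer is $g_\mu(r,i)=(r,i,h,v_i)$ with
\[
  h=\bigl(P(v);\ T(v);\ T(\pi_1(v)),\dots,T(\pi_4(v));\
          p_1(r),\dots,p_4(r)\bigr).
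\]
This answer depends on $\mu$ only through the cell and the pointers of $r$. Her
invariant is that all pebbled registers are linked. Formally, say that a set $S$
of slots \emph{occupies} the registers that have a slot in $S$, and let
\[
  \cH=\bigl\{\,g_\mu|_S \;:\; \mu\text{ is a memory, and every register
  occupied by $S$ is linked in }\mu\,\bigr\}.
\]
This set contains the empty map and has the closure property.

We check that each $g_\mu|_S\in\cH$ is a partial homomorphism. Its values are
vertices of the right colors: (V1) is immediate, (V2) holds because occupied
registers are linked and no cell is its own predecessor, (V3) follows from
\eqref{eq:rule} and Lemma~\ref{lem:digits}(ii), and (V4) holds because
$c(1)=v^*$ and $T(v^*)$ is accepting. Condition (E1) holds because $h$ does not
depend on $i$. For (E2), let $(r,i)$ and $(p_e(r),i)$ be in $S$, and let
$v=c(r)$. Since $r$ is linked, register $p_e(r)$ stores $\pi_e(v)$. So the image
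of $(p_e(r),i)$ has claimed entry $T(\pi_e(v))$ and digit pair
$\pi_e(v)_i=f_{e,i}(P(v),v_i)$, as required.

It remains to extend $g_\mu|_S$ to a slot $(r,i)$ when $|S|<K$. If $r$ is
occupied, then it is linked and the same memory works. Otherwise, call a
register \emph{busy} if it is $1$, or $r$, or occupied, or the target of a
pointer of an occupied register. At most $2+5(K-1)=m-4$ registers are busy.
Choose four distinct registers $s_1,\dots,s_4$ that are not busy, and obtain
$\mu'$ from $\mu$ by setting
\[
  p_e(r):=s_e,\qquad c(s_e):=\pi_e(c(r))\qquad(e\in[4]).
\]
This changes neither the cell of a busy register nor the pointers of an occupied
one. Hence $\mu'$ is a memory, $g_{\mu'}$ agrees with $g_\mu$ on $S$, and the
occupied registers are still linked. Now $r$ is linked as well, so
$g_{\mu'}|_{S\cup\{(r,i)\}}$ is the required extension. Thus $\cH$ is a winning
strategy with $K$ pebbles.

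\subsection{Removing the Colors}\label{sec:colors}

Number the slots, and thereby the colors, by $1,\dots,\ell$, where $\ell=md$. In
both graphs, direct every edge from the smaller color to the larger one and then
forget the colors. Now $G_S$ is the strict linear order on $[\ell]$ and $G_D$ is
acyclic. A partial map that respects the former colors is a partial homomorphism
of the directed graphs if and only if it is one of the colored graphs. So it
suffices to show that, with at least two pebbles, every winning strategy $\cH$
on the directed graphs respects the former colors.

Suppose that a member of $\cH$ maps $z\in[\ell]$ to $u_z$. Starting from
$\{z\mapsto u_z\}\in\cH$, extend to $z+1$, drop $z$, extend to $z+2$, and so on
up to $\ell$. Starting from $\{z\mapsto u_z\}$ again, do the same down to $1$.
The images form a directed walk $u_1\to\dots\to u_\ell$ in $G_D$. Colors
strictly increase along this walk and there are only $\ell$ of them, so $u_z$
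has color $z$. This completes the proof of Lemma~\ref{lem:main}.\qed

\medskip
Finally, a partial homomorphism $g$ between the directed graphs sends any two
elements $z<z'$ of its domain to an edge $(g(z),g(z'))$. As $G_D$ has no loops
and no pairs of opposite edges, $g$ is a partial isomorphism.

\section{Conclusion}

Once Duplicator may choose the registers in which the simulation continues, the
lower bound for existential pebble games and $k$-consistency tests follows
directly from the time hierarchy theorem. The argument gives the exponent
$(k-1)/4-\eps$, keeps Spoiler's structure fixed, and tolerates any constant gap
in the number of pebbles.

The reduction is designed for fixed $k$. It uses $9^{k-1}$ patterns, so in this
form it does not reprove the EXPTIME-completeness result of \cite{KP03}. The
factor $4$ in the exponent arises because $G_D$ has about $n^2$ vertices and is
dense. We leave open what the optimal exponent is.

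\end{document}
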